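\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bE}{\mathbf E}
\newcommand{\bJ}{\mathbf J}
\newcommand{\cC}{\mathscr C}
\newcommand{\cS}{\mathscr S}
\newcommand{\cK}{\mathscr K}
\newcommand{\mD}{\mathcal D}
\newcommand{\mL}{\mathcal L}
\newcommand{\mP}{\mathcal P}
\newcommand{\fb}{\mathfrak b}
\newcommand{\var}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A short proof of the asymptotic expansion of the Bergman kernel}
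\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Dai--Liu--Ma expansion of the Bergman kernel of the
spin$^c$ Dirac operator, on and off the diagonal, from a Hodge
decomposition in formal power series, the spectral gap, and one
interpolation.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

The study of the Bergman kernel of high powers of a positive line
bundle goes back to Tian \cite{T}. Catlin \cite{Ca} and Zelditch
\cite{Z} deduced its expansion on the diagonal from the parametrix of
Boutet de Monvel and Sj\"ostrand \cite{BS}. The first coefficients were
computed in \cite{Lu,W}, and they enter Donaldson's work on constant
scalar curvature \cite{D}. In the holomorphic case there are now
elementary proofs, based on local reproducing kernels \cite{BBS,HKSX}.

On symplectic manifolds, the first results \cite{BU,SZ} used microlocal
Szeg\H o projectors. Dai, Liu and Ma \cite{DLM} worked with the spin$^c$
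Dirac operator. They obtained an expansion in a fixed neighborhood of
the diagonal with an exponentially decaying remainder, by means of the
heat kernel and the techniques of Bismut and Lebeau \cite{BL}. Ma and
Marinescu \cite{MM07,MM08} computed the coefficients from the resolvent.
Kordyukov \cite{K} and Kordyukov, Ma and Marinescu \cite{KMM}, working
with the Bochner Laplacian, obtained the decay from weighted estimates.
These proofs extend the operator from a chart to $\bR^{2n}$, establish a
spectral gap for the extension, and compare the two Bergman kernels.
They then estimate all derivatives of a rescaled resolvent in the
scaling parameter, in Sobolev norms that depend on this parameter.
Chiang's recent work on semipositive bundles \cite{Chi} also compares
with an extended operator. Charles \cite{C1,C2,C3} takes another route:
he develops a global algebra of operators with a symbol calculus, and
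finds the projector in it with the help of an approximate resolvent.

In this paper we prove the main theorem of \cite{DLM} without these
tools. We use no extension of the operator, no wave or heat equation, no
derivative in the scaling parameter of any resolvent, and no symbol
calculus. The theorems are known; our contribution is the proof.

Let $(X,\omega)$ be a compact symplectic manifold of dimension $2n$. Let
$(L,h^L,\nabla^L)$ and $(E,h^E,\nabla^E)$ be Hermitian bundles with
Hermitian connections and curvatures $R^L,R^E$, where $L$ has rank one
and $\frac{\sqrt{-1}}{2\pi}R^L=\omega$. Given a Riemannian metric
$g^{TX}$, define $\bJ$ by $\omega=g^{TX}(\bJ\cdot,\cdot)$, and let
$J=\bJ(-\bJ^2)^{-1/2}$ be the associated almost complex structure. The
eigenvalues $a_1,\dots,a_n$ of $-2\pi\sqrt{-1}\,\bJ$ on $T^{(1,0)}X$ are
positive; let $\mu_0$ be their minimum over $X$. We write $R^{TX}$ for
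the Riemann curvature and $R^{\det}$ for the curvature of the connection
induced on $\det T^{(1,0)}X$. Put
\[
\bE=\Lambda(T^{*(0,1)}X)\otimes E,\qquad E_p=\bE\otimes L^p,
\]
and let $I_{\bC\otimes E}$ be the projection of $\bE$ onto degree zero.
Let $D_p$ be the spin$^c$ Dirac operator on $E_p$ and $P_p$ the
orthogonal projection onto $\Ker D_p$. The Bergman kernel $P_p(x,x')$ is
the kernel of $P_p$ for the Riemannian volume, and $B_p(x)=P_p(x,x)$.

\begin{thm}\label{t1}
There are smooth sections $b_r$ of $\End(\bE)$, with
$b_0=(\det\bJ)^{1/2}I_{\bC\otimes E}$, such that for all $k,l\in\bN$ and
$p\ge1$,
\begin{equation}\label{diag}
\Big|B_p-\sum_{r=0}^k b_r\,p^{n-r}\Big|_{\cC^l}\le C_{k,l}\,p^{n-k-1}.
\end{equation}
The value $b_r(x)$ is a polynomial in $R^{TX},R^{\det},R^E$ and their
derivatives of order $\le2r-1$, in $R^L$ and its derivatives of order
$\le2r$, and in reciprocals of linear combinations of the $a_j(x)$.

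Given $k,l$, there is $l'$ such that one constant $C_{k,l}$ serves for
any set of data $(g^{TX},h^L,\nabla^L,h^E,\nabla^E)$ that is bounded in
$\cC^{l'}$ and on which the metrics and $\mu_0$ are bounded below. If the
data depend smoothly on parameters and these bounds hold jointly, then,
for $p\ge p_0$ and locally uniformly in the parameters, the $\cC^l$-norm
may include derivatives in the parameters.
\end{thm}

The lower bound on $\mu_0$ is automatic if $\omega$ is fixed or if
$\bJ=J$. The threshold $p_0$ is that of the spectral gap. It is needed
for the last assertion because $\dim\Ker D_p$ can jump when $p$ is small.

To describe the kernel off the diagonal, fix $\var>0$ so that $4\var$ is
less than the injectivity radius and so that, in normal coordinates on
any ball of radius $4\var$, the Euclidean and Riemannian distances differ
by a factor at most $2$. Given $x_0\in X$, we use normal coordinates
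$Z\in T_{x_0}X\simeq\bR^{2n}$ and trivialize all bundles by parallel
transport along rays. Write $dv_X=\kappa(Z)\,dZ$. In unitary complex
coordinates $z_j$ that diagonalize $\bJ_{x_0}$, set
\begin{equation}\label{P}
\mP(Z,Z')=\prod_{j=1}^n\frac{a_j}{2\pi}
\exp\Big(-\frac{a_j}4\big(|z_j|^2+|z_j'|^2-2z_j\bar z_j'\big)\Big).
\end{equation}

\begin{thm}\label{t2}
There are $\End(\bE_{x_0})$-valued polynomials $F_r(Z,Z')$, smooth in
$x_0$, of degree $\le3r$ and of the parity of $r$, with
$F_0=I_{\bC\otimes E}$, such that $P^{(r)}=F_r\mP$ has the following
property. For $k,m,m'\in\bN$ there are $C,A$ such that for $p\ge1$,
$|\alpha|+|\alpha'|\le m$ and $|Z|,|Z'|\le\var$,
\begin{multline}\label{off}
\Big|\partial_Z^\alpha\partial_{Z'}^{\alpha'}\Big(p^{-n}P_p(Z,Z')
-\sum_{r=0}^kP^{(r)}(\sqrt pZ,\sqrt pZ')\,\kappa^{-1}(Z')\,p^{-r/2}\Big)
\Big|_{\cC^{m'}(X)}\\
\le Cp^{-(k+1-m)/2}\big(1+\sqrt p|Z|+\sqrt p|Z'|\big)^A
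e^{-\frac1{24}\sqrt{\mu_0p}\,|Z-Z'|}.
\end{multline}
Here $\cC^{m'}(X)$ refers to the variable $x_0$.
\end{thm}

These are Theorems 1.1 and 3.18$'$ of \cite{DLM}; the latter is
4.18$'$ in the journal version. That statement has an additional term
$O(p^{-\infty})$ on the right, which we do not need (compare
\cite{KMM}). We also recover the two applications given in \cite{DLM}.
The heat kernel expansion of that paper plays no role here, and we do
not reprove it.

\begin{thm}\label{t3}
Suppose that $X$ is K\"ahler, $\bJ=J$, and $L,E$ are holomorphic with
their Chern connections. Then $b_r\in\End(E)$ is a polynomial in
$R^{TX},R^E$ and their derivatives of order $\le2r-1$. If $r^X$ is the
scalar curvature and $\{e_i\}$ is an orthonormal basis of $TX$, then
\[
b_1=\frac{r^X}{8\pi}\Id_E+\frac{\sqrt{-1}}{4\pi}\sum_iR^E(e_i,Je_i).
\]
\end{thm}

\begin{thm}\label{t4}
Let $X$ be a compact symplectic orbifold with singular set $X'$, and let
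$L,E$ be proper orbifold bundles. With $b_r$ given by the same local
formulas, there is $c>0$ such that for all $k,l\in\bN$ and $p\geq1$,
\[
\Big|p^{-n}B_p(x)-\sum_{r=0}^kb_r(x)p^{-r}\Big|_{\cC^l}
\le C_{k,l}\big(p^{-k-1}+p^{l/2}e^{-cp\,d(x,X')^2}\big).
\]
\end{thm}

The idea is as follows. After rescaling by $t=p^{-1/2}$, the Dirac
operator becomes a formal series $\mD=\sum t^j\mD_j$. Since $\mD_0^2$ is
invertible on odd forms, every even Schwartz form splits formally as
$f=u+\mD v$ with $\mD u=0$. Truncate this identity and carry it to $X$
with a cut-off. The projection $P_p$ kills the second term exactly, and
by the spectral gap it almost fixes the first. This gives the expansion
in a weak sense. Derivatives, parameters and exponential decay then come
together from one interpolation with a priori bounds.

Several ingredients are borrowed. The rescaling is that of \cite{DLM},
and the calculus of polynomials times $\mP$ is that of \cite{MM07,MM08}.
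Correcting approximate solutions by the gap is the principle behind peak
sections \cite{T}, and approximate Hodge decompositions are central to
the microlocal approach \cite{BS,HM}. The recursion for the formal
projector is of the kind used by Nenciu \cite{N}; see also \cite{C3}.
The decay estimate is the argument of Combes and Thomas \cite{CT}, used
for such projectors in \cite{K,KMM} and \cite[\S7]{F}. Interpolation is
a standard way to control derivatives of remainders, as in \cite{C1}.
What seems to be new is the comparison on Schwartz test functions in
Proposition \ref{weak}, and the observation that so weak a statement
implies the full theorem.

Section \ref{s2} contains the spectral gap and the decay estimate.
Theorems \ref{t1} and \ref{t2} are proved in Section \ref{s3}, and
Theorems \ref{t3} and \ref{t4} in Section \ref{s4}.

\section{The spectral gap of $D_p$}\label{s2}

Let $\{w_j\}$ be an orthonormal basis of $T^{(1,0)}_xX$ with
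$R^L(w_i,\bar w_j)=a_j\delta_{ij}$, let $\{w^j\}$ be the dual basis, and
put $\tau=\sum a_j$. Clifford multiplication is given by
$c(w_j)=\sqrt2\,\bar w^j\wedge$ and $c(\bar w_j)=-\sqrt2\,i_{\bar w_j}$.
The Clifford connection and $\nabla^E$ give a Hermitian connection on
$\bE$. It preserves the splitting into even and odd forms, makes $c$
parallel, and has curvature
\[
R^{\bE}=\tfrac14\sum_{i,j}\langle R^{TX}e_i,e_j\rangle c(e_i)c(e_j)
+\tfrac12R^{\det}+R^E.
\]
If $\nabla$ is the induced connection on $E_p$, then
$D_p=\sum c(e_i)\nabla_{e_i}$. This operator is elliptic and
self-adjoint, and it exchanges even and odd forms. The Lichnerowicz
formula \cite[Theorem 3.52]{BGV} reads
\begin{equation}\label{Lich}
D_p^2=\nabla^*\nabla-p\tau+2p\sum_ja_j\,\bar w^j\wedge i_{\bar w_j}+O(1),
\end{equation}
where $O(1)$ denotes an endomorphism independent of $p$.

The next result is a weak form of a theorem of Ma and Marinescu
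\cite{MM02}. We include the proof to display its uniformity in the data.
For a family of data, $\mu_0$ denotes a common lower bound of the $a_j$.

\begin{thm}\label{gap}
There is $p_0$ such that for $p\ge p_0$, every section $s$ without
component of degree zero satisfies $\|D_ps\|^2\ge\mu_0p\|s\|^2$. Hence
$\Ker D_p$ consists of even forms and
$\Spec D_p^2\subset\{0\}\cup[\mu_0p,\infty)$.
\end{thm}

\begin{proof}
In any smooth local orthonormal frame,
$\nabla_{w_j}^*=-\nabla_{\bar w_j}+O(1)$ and
$[\nabla_{w_j},\nabla_{\bar w_j}]
=pR^L(w_j,\bar w_j)+\nabla_{[w_j,\bar w_j]}+O(1)$. Therefore
\[
(\nabla^{1,0})^*\nabla^{1,0}-(\nabla^{0,1})^*\nabla^{0,1}
=p\tau+\nabla_V+O(1)
\]
for a complex vector field $V$ independent of $p$. So for any $\delta>0$,
\[
p\langle\tau s,s\rangle\le(1+\delta)\|\nabla s\|^2+C_\delta\|s\|^2.
\]
In positive degree the third term of \eqref{Lich} is at least $2p\mu_0$.
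Thus $\|D_ps\|^2\ge\big((2\mu_0-\delta\max\tau)p-C'_\delta\big)\|s\|^2$,
and we take $\delta\max\tau\le\mu_0/2$. Finally, $D_p$ maps an even
eigenform of $D_p^2$ with nonzero eigenvalue to an odd one with the same
eigenvalue.
\end{proof}

From now on $p\ge p_0$ and $t=p^{-1/2}$. On the circle
$|\lambda|=\sqrt{\mu_0}/2$ we have
$\|(\lambda-tD_p)^{-1}\|\le2/\sqrt{\mu_0}$. The spectral theorem gives,
for every integer $q\ge1$,
\begin{gather}
\|s-P_ps\|\le\mu_0^{-1/2}\|tD_ps\|,\label{near}\\
P_p=\frac1{2\pi\sqrt{-1}}\oint_{|\lambda|=\sqrt{\mu_0}/2}
\lambda^{q-1}(\lambda-tD_p)^{-q}\,d\lambda.\label{riesz}
\end{gather}

\begin{cor}\label{agmon}
If $\varphi,\varphi'\in L^2(X,E_p)$ have supports at distance at least
$\delta$, then $|\langle P_p\varphi',\varphi\rangle|
\le2e^{-\sqrt{\mu_0}\,\delta/4t}\|\varphi\|\,\|\varphi'\|$.
\end{cor}

\begin{proof}
The function $\phi=\frac{\sqrt{\mu_0}}{4t}\,d(\cdot,\supp\varphi')$ is
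Lipschitz, and $e^\phi tD_pe^{-\phi}=tD_p-tc(d\phi)$ with
$\|tc(d\phi)\|\le\sqrt{\mu_0}/4$. A Neumann series gives
$\|e^\phi(\lambda-tD_p)^{-1}e^{-\phi}\|\le4/\sqrt{\mu_0}$ on the circle.
By \eqref{riesz} with $q=1$, $\|e^\phi P_pe^{-\phi}\|\le2$. Now write
$\langle P_p\varphi',\varphi\rangle
=\langle e^\phi P_pe^{-\phi}\varphi',e^{-\phi}\varphi\rangle$.
\end{proof}

\section{Bergman kernel}\label{s3}

We rescale $D_p$ in Section \ref{s3.1} and construct the formal Hodge
decomposition in Section \ref{s3.2}. Section \ref{s3.3} contains the weak
expansion and the a priori bounds. They are combined in Section
\ref{s3.4}.

The letter $\sigma$ stands for local coordinates of $x_0$ together with
the parameters on which the data depend, if any. We use orthonormal
frames of $T_{x_0}X$ and $\bE_{x_0}$ that are smooth in $\sigma$. All
constants are independent of $t$ and uniform in $\sigma$. For a formal
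series $Y=\sum t^jY_j$ we put $Y^{[N]}=\sum_{j\le N}t^jY_j$.

\subsection{Rescaling of $D_p$}\label{s3.1}

Let $\sum_j\theta_i^je_j$ be the parallel transport of the basis vector
$e_i$ of $T_{x_0}X$. In our trivialization it acts by the constant matrix
$c(e_i)$. Let $\Gamma^L,\Gamma^{\bE}$ be the connection forms. The map
\[
s\mapsto s_t,\qquad s_t(Z)=t^n\kappa^{1/2}(tZ)\,s(tZ),\quad|Z|<4\var/t,
\]
is unitary from $L^2$ of the geodesic ball to $L^2(dZ)$. It transforms
$tD_p$ into
\begin{equation}\label{Dt}
\mathbf D_t=\sum_{i,j}c(e_i)\,\theta_i^j(tZ)\Big(\partial_j+
\big(t^{-1}\Gamma^L_j+t\Gamma^{\bE}_j-\tfrac t2\partial_j\log\kappa\big)(tZ)\Big).
\end{equation}
We recall two facts about normal coordinates
\cite[Propositions 1.18 and 1.28]{BGV}. A connection with curvature $R$
has connection form $\Gamma_Z=\int_0^1uR_{uZ}(Z,\cdot)\,du$. The Taylor
terms of degree $j$ of $\theta$ and $\kappa$ are universal polynomials in
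the covariant derivatives of $R^{TX}$ at $x_0$ of order $\le j-2$.

In particular $\Gamma^L(0)=0$, so \eqref{Dt} has a Taylor series
$\mD=\sum_{j\ge0}t^j\mD_j$, with
\[
\mD_0=\sum_ic(e_i)\big(\partial_i+\tfrac12R^L_{x_0}(Z,e_i)\big).
\]
Each $\mD_j$ is symmetric and exchanges even and odd forms, because
$\mathbf D_t$ does so for a sequence $t\to0$. By inspection of
\eqref{Dt}, $\mD_j$ is a sum of terms $Z^\alpha\partial^\beta$ with
$|\alpha|+|\beta|=j\pm1$. Its coefficients are polynomials in the
derivatives of $R^L$ of order $\le j$ and those of $R^{TX},R^{\det},R^E$
of order $\le j-2$.

Let $\cS=\cS^+\oplus\cS^-$ be the Schwartz space of functions
$\bR^{2n}\to\bE_{x_0}$, split into even and odd forms, with the norms
$\|f\|_M=\sum_{|\alpha|+|\beta|\le M}\|Z^\alpha\partial^\beta f\|_{L^2}$.
Fix a radial cut-off $0\le\chi\le1$, equal to $1$ for $|Z|\le2\var$ and
supported in $|Z|<3\var$. Define
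\[
T:\cS\to\cC^\infty(X,E_p),\qquad
(Tf)(Z)=t^{-n}(\chi\kappa^{-1/2})(Z)\,f(Z/t).
\]
Then $T$ has $L^2$-norm at most $1$, and $T^*s=\chi(t\,\cdot)s_t$. We have
\begin{equation}\label{inter}
\|tD_pTf-T\mD^{[N]}f\|+\|T^*Tf-f\|\le C_Nt^{N+1}\|f\|_{N+2}.
\end{equation}
Indeed, this is Taylor's formula for the coefficients of \eqref{Dt},
apart from terms containing $d\chi$ or $1-\chi^2$. Those terms are
supported where $t|Z|\ge2\var$, and there $1\le C(t|Z|)^{N+1}$.

We will expand the operator $K_t=T^*P_pT$, whose kernel is
\begin{equation}\label{K}
K_t(Z,Z')=p^{-n}(\chi\kappa^{1/2})(tZ)\,P_p(tZ,tZ')\,(\chi\kappa^{1/2})(tZ').
\end{equation}

\subsection{A formal Hodge decomposition}\label{s3.2}

In the coordinates of \eqref{P}, put
$\fb_j=-2\partial_{z_j}+\frac12a_j\bar z_j$, so that
$\fb_j^*=2\partial_{\bar z_j}+\frac12a_jz_j$ and
$[\fb_i^*,\fb_j]=2a_j\delta_{ij}$. Then
$\mD_0=\sum_j(\bar w^j\wedge\fb_j^*+i_{\bar w_j}\fb_j)$, and
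\begin{equation}\label{L}
\mL:=\mD_0^2=\sum_j\big(\fb_j\fb_j^*+2a_j\,\bar w^j\wedge i_{\bar w_j}\big).
\end{equation}
For a polynomial $F(Z,Z')$, differentiation in $Z$ gives
$\mL(F\mP)=(\widetilde\mL F)\mP$, where
\begin{equation}\label{Lt}
\widetilde\mL=\sum_j2a_j\big((\bar z_j-\bar z_j')\partial_{\bar z_j}
+\bar w^j\wedge i_{\bar w_j}\big)-4\sum_j\partial_{z_j}\partial_{\bar z_j}.
\end{equation}

Let $\cK_q$ be the space of operators with kernel $F\mP$, where $F$ is an
$\End(\bE_{x_0})$-valued polynomial of degree $\le q$ and of the parity
of $q$. These operators preserve $\cS$, since
$|\mP|\le Ce^{-\mu_0|Z-Z'|^2/4}$. Note that $\cK_q\subset\cK_{q+2}$.

\begin{lemma}\label{model}
{\rm(a)} The operator $\mL$ has a continuous inverse on $\cS^-$.

{\rm(b)} We have $\cK_q^*=\cK_q$, $\mD_j\cK_q\subset\cK_{q+j+1}$ and
$\cK_q\cK_{q'}\subset\cK_{q+q'}$. If $Y\in\cK_q$ takes values in $\cS^-$,
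then $\mL^{-1}Y\in\cK_q$.

{\rm(c)} The operations in {\rm(b)} depend smoothly on $\sigma$. On the
polynomials $F$, they are given by universal expressions that are
polynomial in the coefficients of $\mD_j$, in the $a_i$, and in
reciprocals of nonzero sums $\sum m_ia_i$ with $m_i\in\bN$.
\end{lemma}

\begin{proof}
(a) Let $V_q\subset\cS^-$ consist of the products of $\mP(Z,0)$ with
polynomials of degree $\le q$. By \eqref{Lt}, $\mL$ preserves each $V_q$.
Being symmetric, it preserves the orthogonal complement $W_q$ of
$V_{q-1}$ in $V_q$, which is spanned by the Hermite functions of degree
$q$. By \eqref{L}, $\mL\ge2\mu_0$ on $W_q$. Now $\cS^-$ is the space of
sums $\sum f_q$, $f_q\in W_q$, for which all the norms
$(\sum(1+q)^M\|f_q\|^2)^{1/2}$ are finite, and these norms define its
topology \cite[Appendix to \S V.3]{RS}. The inverse of $\mL$ has norm at
most $1/2\mu_0$ in each of them. The comparison with the norms
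$\|\cdot\|_M$ is uniform in the $a_j$, as one sees by rescaling the $z_j$.

(b), (c) The first two assertions of (b) are clear from \eqref{P}. For
the third, let $W$ have complex coordinates $\zeta_j$. Then
\[
\mP(Z,W)\mP(W,Z')=\mP(Z,Z')\prod_j\frac{a_j}{2\pi}
e^{-\frac{a_j}2(\zeta_j-z_j)(\bar\zeta_j-\bar z_j')}.
\]
Expand the polynomial factors in powers of $\zeta-z$ and
$\bar\zeta-\bar z'$, and use
\[
\frac a{2\pi}\int_{\bC}(\zeta-z)^i(\bar\zeta-\bar z')^j
e^{-\frac a2(\zeta-z)(\bar\zeta-\bar z')}\,d\zeta=\delta_{ij}\,j!\,(2/a)^j.
\]
This formula is a Gaussian moment when $z=z'$, and both sides are
holomorphic in $(z,\bar z')$.

For the last assertion of (b), take as a basis the monomials in
$z,\bar z-\bar z',z',\bar z'$ times the forms $\bar w^I$. The first sum in
\eqref{Lt} is diagonal in this basis. Its entries are $2\sum m_ia_i$,
and they do not vanish on odd forms. The second sum lowers the degree by
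two. So $\widetilde\mL$ is inverted on odd forms by a finite Neumann
series, which has the stated shape.

Finally, none of these operations depends on the choice of a basis
diagonalizing $\bJ$. They consist of differentiation, Gaussian
integration, and inversion of an endomorphism of a finite-dimensional
space. Hence they are smooth in $\sigma$, also where the $a_j$ collide.
\end{proof}

\begin{thm}\label{hodge}
There are formal series $\Pi$ and $Q$, whose coefficients are continuous
operators $\cS^+\to\cS^+$ and $\cS^+\to\cS^-$ respectively, such that
\begin{equation}\label{formal}
1=\Pi+\mD Q,\qquad\mD\Pi=0\qquad\text{on }\cS^+.
\end{equation}
Extend $\Pi$ by zero on $\cS^-$. Then $\Pi_0$ has kernel
$\mP I_{\bC\otimes E}$, and for $r\ge1$,
\begin{equation}\label{rec}
\Pi_r=Y_r+Y_r^*-\sum_{j=1}^{r-1}\Pi_j\Pi_{r-j},\qquad
Y_r=-\mD_0\mL^{-1}\sum_{j=1}^r\mD_j\Pi_{r-j}.
\end{equation}
In particular $\Pi_r\in\cK_{3r}$, and $\Pi_r$ is smooth in $\sigma$.
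\end{thm}

\begin{proof}
On $\cS^-$ the series $\mD^2$ has the invertible constant term $\mL$, so
it has a formal inverse $G$. Put $Q=G\mD$ and $\Pi=1-\mD G\mD$ on
$\cS^+$. Then $\mD\Pi=\mD-\mD^2G\mD=0$, and hence $\Pi^2=\Pi$. Also
$\Pi^*=\Pi$.

In particular $\Pi_0=1-\mD_0\mL^{-1}\mD_0$ is the orthogonal projection
onto the closure of $\cS^+\cap\Ker\mD_0$. By \eqref{L}, this kernel
consists of the Schwartz functions $h(z)\mP(Z,0)$ with
$h:\bC^n\to E_{x_0}$ holomorphic. Its closure is the Bargmann--Fock
space, whose reproducing kernel is $\mP$.

The coefficient of $t^r$ in $\mD\Pi=0$ gives
$(1-\Pi_0)\Pi_r=\mD_0\mL^{-1}\mD_0\Pi_r=Y_r$. Taking adjoints, we get
$\Pi_r(1-\Pi_0)=Y_r^*$. The coefficient of $t^r$ in $\Pi^2=\Pi$ gives
\[
(1-\Pi_0)\Pi_r+\Pi_r(1-\Pi_0)=\Pi_r+\sum_{j=1}^{r-1}\Pi_j\Pi_{r-j},
\]
which is \eqref{rec}. By induction and Lemma \ref{model}, the $j$-th term
of $Y_r$ lies in $\cK_{3(r-j)+j+2}\subset\cK_{3r}$, and the products in
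\eqref{rec} lie in $\cK_{3r}$.
\end{proof}

\subsection{Estimates on the Bergman kernel}\label{s3.3}

The following proposition is the only place where the formal series is
compared with $P_p$.

\begin{prop}\label{weak}
For each $N$ there are $M,C$ such that for $f\in\cS$,
\[
\|(K_t-\Pi^{[N]})f\|_{L^2}\le Ct^{N+1}\|f\|_M.
\]
\end{prop}

\begin{proof}
Both operators vanish on $\cS^-$, so let $f\in\cS^+$. Put $u=\Pi^{[N]}f$
and $v=Q^{[N]}f$. Write $\equiv$ for equality up to an error of
$L^2$-norm at most $Ct^{N+1}\|f\|_M$, for some $C$ and $M$ depending on
$N$. By \eqref{formal}, $f\equiv u+\mD^{[N]}v$ and $\mD^{[N]}u\equiv0$.
By \eqref{inter},
\[
Tf\equiv Tu+tD_pTv,\qquad tD_pTu\equiv0.
\]
Since $P_pD_p=0$, the first relation gives $P_pTf\equiv P_pTu$. By
\eqref{near}, the second gives $P_pTu\equiv Tu$. Therefore
$K_tf\equiv T^*Tu\equiv u$.
\end{proof}

Next come the a priori bounds. They involve no expansion, and the powers
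lost in them are immaterial. We write $\rho=1+|Z|+|Z'|$.

\begin{prop}\label{apriori}
For all multi-indices $\alpha,\alpha',\gamma$ there are $C,A,A_0$ such that
\begin{align}
|\partial_Z^\alpha\partial_{Z'}^{\alpha'}K_t(Z,Z')|
&\le C\rho^Ae^{-\frac18\sqrt{\mu_0}\,|Z-Z'|},\label{ap1}\\
|\partial_\sigma^\gamma K_t(Z,Z')|&\le Ct^{-A_0}.\label{ap2}
\end{align}
\end{prop}

\begin{proof}
We may assume that $|Z|,|Z'|\le3\var/t$. Put $r=\var/(1+|Z|)$, and dilate
the ball $B(Z,r)$ to the unit ball. Since $\Gamma^L(0)=0$, \eqref{Dt}
shows that $r\mathbf D_t$ becomes a uniformly elliptic operator whose
coefficients are bounded with all their derivatives. The interior
elliptic estimate gives
\[
|\partial^\alpha(T^*s)(Z)|\le Cr^{-|\alpha|-n}\|s_t\|_{L^2(B(Z,r))},
\qquad s\in\Ker D_p.
\]
By the Riesz representation theorem, each component of
$\partial^\alpha(T^*s)(Z)$ therefore equals $\langle s,\varphi\rangle$ for
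all $s\in\Ker D_p$, where $\varphi$ is supported in the coordinate ball
of center $tZ$ and radius $\var t$, and
$\|\varphi\|\le C\rho^{|\alpha|+n}$. Choose $\varphi'$ in the same way for
$\alpha'$ and $Z'$. If $\{S_i\}$ is an orthonormal basis of $\Ker D_p$,
then $K_t(Z,Z')=\sum_i(T^*S_i)(Z)\otimes(T^*S_i)(Z')^*$. So the entries of
$\partial_Z^\alpha\partial_{Z'}^{\alpha'}K_t(Z,Z')$ have the form
$\langle P_p\varphi',\varphi\rangle$. The two supports are at distance at
least $\frac t2|Z-Z'|-\var t$, and Corollary \ref{agmon} gives \eqref{ap1}.

For \eqref{ap2}, call a quantity \emph{tame} if it is bounded by a
constant times a power of $p$. Locally in $\sigma$, identify $L$ and
$\bE$ with fixed Hermitian bundles by isometries smooth in $\sigma$, and
multiply sections by the square root of the ratio of the volume forms.
Then $D_p$ is a smooth family of self-adjoint operators on a fixed $L^2$
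space. Define Sobolev spaces $H^m$, $m\ge0$, by a finite atlas, using
unitary frames of $\bE$ and $p$-th powers of unitary frames of $L$. Let
$H^{-m}$ be the dual of $H^m$.

In these frames the first order part of $D_p$ is independent of $p$, and
the rest is $O(p)$ with all derivatives. So
$\partial_\sigma^\gamma D_p:H^{m+1}\to H^m$ is tame, and for $m\geq0$ the
elliptic estimate $\|s\|_{H^{m+1}}\le C_p(\|D_ps\|_{H^m}+\|s\|_{H^m})$
holds with $C_p$ tame. By induction on $m\geq0$, and then by duality,
$(\lambda-tD_p)^{-1}:H^m\to H^{m+1}$ is tame on the circle for every
integer $m$.

Now differentiate \eqref{riesz} in $\sigma$, with $q=2m$. Each new first
order factor comes with a new resolvent, so
$\partial_\sigma^\gamma P_p:H^{-m}\to H^m$ is tame. By Sobolev's
inequality, every derivative of $P_p(x,x')$ in $(\sigma,x,x')$ is tame in
our frames. To pass to \eqref{K}, one composes with smooth maps, and
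multiplies by smooth matrices and by $p$-th powers of smooth functions
of modulus one. These operations preserve tameness.
\end{proof}

\begin{rem}
The proof of \eqref{ap1}, applied at the centers of two different
charts, gives $|P_p(x,x')|_{\cC^m}\le C_mp^{n+m/2}
e^{-\frac14\sqrt{\mu_0p}\,d(x,x')}$ on all of $X\times X$. This is the
estimate of \cite{MM15}. It covers the pairs of points that are outside
the range of Theorem \ref{t2}.
\end{rem}

\subsection{Proof of Theorems \ref{t1} and \ref{t2}}\label{s3.4}

\begin{thm}\label{main}
For $k,m\in\bN$ there are $C,A$ such that for
$|\gamma|+|\alpha|+|\alpha'|\le m$ and all $Z,Z'\in\bR^{2n}$,
\[
\big|\partial_\sigma^\gamma\partial_Z^\alpha\partial_{Z'}^{\alpha'}
(K_t-\Pi^{[k]})(Z,Z')\big|
\le Ct^{k+1}\rho^Ae^{-\frac1{24}\sqrt{\mu_0}\,|Z-Z'|}.
\]
\end{thm}

\begin{proof}
Each $\Pi_r$ is a polynomial times $\mP$. So it satisfies, with all its
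derivatives in $\sigma,Z,Z'$, a bound of the form \eqref{ap1}. It is
therefore enough to prove the stated inequality for $R=K_t-\Pi^{[N]}$,
for a single $N\ge k$ of our choice. The derivative in question involves
at most $m$ of the variables $\sigma$, and we freeze the others.

Fix a point $(\sigma_0,Z_0,Z_0')$, and let $\rho$ refer to $Z_0,Z_0'$.
Let $\psi_0$ and $\psi$ be fixed cut-offs with small supports, equal to
$1$ near the origin, and set
\[
\Phi(\sigma,Z,Z')=\psi_0(\sigma-\sigma_0)\,\psi(Z-Z_0)\,\psi(Z'-Z_0')\,R(Z,Z').
\]
Let $\widehat\Phi(\eta,\xi)$ be its Fourier transform, with $\eta$ dual to
$\sigma$ and $\xi\in\bR^{4n}$ dual to $(Z,Z')$. For any $q,q'\in\bN$ we
have the three bounds
\begin{align*}
|\widehat\Phi|&\le C\rho^A\,t^{N+1}(1+|\xi|)^M,\\
|\widehat\Phi|&\le C\rho^A\,e^{-\frac18\sqrt{\mu_0}\,|Z_0-Z_0'|}(1+|\xi|)^{-q},\\
|\widehat\Phi|&\le C\rho^A\,t^{-A_0}(1+|\eta|)^{-q'}.
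\end{align*}
The first is Proposition \ref{weak}, applied to $\psi(\cdot-Z_0')$ times
a plane wave, followed by the Cauchy--Schwarz inequality. The other two
follow from \eqref{ap1} and \eqref{ap2} by integration by parts. The
exponent $M$ depends on $N$ but not on $q$, and $A_0$ depends on $q'$ but
not on $N$.

We choose, in this order, $q'=3(2m+1)$, then $N$ with
$N+1-A_0\ge3(k+1)$, and then $q=M+3(m+4n+1)$. The geometric mean of the
three bounds is at most
\[
C\rho^At^{k+1}e^{-\frac1{24}\sqrt{\mu_0}\,|Z_0-Z_0'|}
(1+|\xi|)^{-m-4n-1}(1+|\eta|)^{-2m-1}.
\]
This remains integrable after multiplication by $(1+|\xi|+|\eta|)^m$.
Fourier inversion at $(\sigma_0,Z_0,Z_0')$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $h(Z,Z')=\kappa^{-1/2}(Z)\kappa^{1/2}(Z')$, and let $h_j$ be its
homogeneous Taylor term of degree $j$. For $t|Z|,t|Z'|\le\var$,
\eqref{K} reads
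\[
p^{-n}P_p(tZ,tZ')=h(tZ,tZ')\,K_t(Z,Z')\,\kappa^{-1}(tZ').
\]
Each derivative of $h(tZ,tZ')-\sum_{j\le k}t^jh_j(Z,Z')$ is
$O(t^{k+1}\rho^{k+1})$. Set $P^{(r)}=\sum_{j\le r}h_j\Pi_{r-j}$. This has
the required form by Theorem \ref{hodge}. Theorem \ref{main} now gives
\eqref{off} for $p\ge p_0$, since each derivative in the unscaled
variables costs a factor $\sqrt p$. A change of frames over $x_0$ only
adds vector fields linear in $Z,Z'$, which affect $C$ and $A$ alone.

For $p<p_0$, the elliptic estimate on $\Ker D_p$ bounds all derivatives
of $P_p(x,x')$, and it suffices to enlarge $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By \eqref{K}, $p^{-n}B_p(x_0)=K_t(0,0)$. By parity, $\Pi_r(0,0)=0$ for odd
$r$. So Theorem \ref{main}, with $2k+1$ in place of $k$, gives
\eqref{diag} with
\[
b_r(x_0)=\Pi_{2r}(0,0),
\]
including the derivatives in the parameters. The values $p<p_0$ are
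handled as above. We have
$b_0=\prod_j(a_j/2\pi)\,I_{\bC\otimes E}=(\det\bJ)^{1/2}I_{\bC\otimes E}$.
The recursion \eqref{rec} for $\Pi_{2r}$ involves only
$\mD_0,\dots,\mD_{2r}$. The description of $b_r$ therefore follows from
that of the $\mD_j$ in Section \ref{s3.1} and from Lemma \ref{model}(c).

It remains to check uniformity. The integers $q',A_0,N,M,q$ chosen above
depend only on $n,k,l$. Hence so does the number $l'$ of derivatives of
the data used in the proof. All constants, including $p_0$, $\var$ and
those of the elliptic estimates, depend only on bounds for these
derivatives and on lower bounds for the metrics and for $\mu_0$.
\end{proof}

\section{Applications}\label{s4}

We first compute $b_1$ in the K\"ahler case, and then indicate the
changes needed on an orbifold.

\subsection{K\"ahler case}

\begin{proof}[Proof of Theorem \ref{t3}]
Here $D_p^2$ preserves the degree. By Theorem \ref{gap},
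$\Ker D_p=H^0(X,L^p\otimes E)$ for $p\ge p_0$, so $b_r\in\End(E)$.
Moreover $a_j=2\pi$, the form $R^L$ is parallel, and $R^{\det}$ is a trace
of $R^{TX}$. This gives the description of $b_r$.

We find $b_1$ by the invariance argument familiar from index theory. By
\eqref{Dt}, $\mD_1=0$ and $\mD_2$ is linear in $(R^{TX},R^E)$. So
\eqref{rec} gives
\[
b_1=(Y_2+Y_2^*)(0,0)=\ell(R^{TX})\Id_E+\ell'(R^E),
\]
where $\ell$ and $\ell'$ are universal $U(n)$-invariant linear forms on
K\"ahler curvature tensors and on $(1,1)$-forms. These spaces are
$\End(S^2\bC^n)$ and $\End(\bC^n)$ after complexification. By Schur's
lemma,
\[
b_1=c_1r^X\Id_E+c_2\sqrt{-1}\sum_iR^E(e_i,Je_i)
\]
with constants depending only on $n$.

Take $X=\bC\mathbb P^n$, $L=\mathcal O(1)$ and $E=\mathcal O(q)$, with the
Fubini--Study metrics. Then $r^X=4\pi n(n+1)$ and
$\sqrt{-1}\sum_iR^E(e_i,Je_i)=4\pi nq$. By homogeneity,
$B_p=n!\binom{p+q+n}n$, so $b_1=nq+n(n+1)/2$. Hence $c_1=1/8\pi$ and
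$c_2=1/4\pi$.
\end{proof}

\subsection{Orbifold case}

\begin{proof}[Proof of Theorem \ref{t4}]
Cover $X$ by finitely many charts $U/G$, where $U$ is a ball in
$\bR^{2n}$ and the finite group $G\subset O(2n)$ acts on the lifted data.
We arrange that smaller concentric balls $U'$ still give a cover.
Sections of $E_p$ lift to $G$-invariant sections on $U$. Section \ref{s2}
and the proof of \eqref{ap2} use only integration by parts and local
elliptic estimates, so they remain valid. As before, we may assume
$p\ge p_0$.

For $x_0\in U'$ and $\var$ small, define $T$ on $U$ as in Section
\ref{s3.1}, and put $\bar T=\sum_{g\in G}gT$. This operator takes values
in sections over $X$, and $\bar T^*s$ is $T^*$ applied to the lift of
$s$. So $K_t=\bar T^*P_p\bar T$ has the kernel \eqref{K}, computed from
the lift of $P_p$. Since $G$ commutes with $D_p$, the proof of
Proposition \ref{weak} gives $P_p\bar Tf\equiv\bar T\Pi^{[N]}f$. Thus that
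proposition holds with $\Pi^{[N]}$ replaced by $\sum_gT^*gT\Pi^{[N]}$.

We now repeat the proof of Theorem \ref{main} at $Z_0=Z_0'=0$, where no
exponential factor is needed. The a priori bounds for $K_t$ hold as
before. We check them for the kernel of $T^*gT\Pi^{[N]}$ on
$|Z|,|Z'|\le1$. If $f$ runs over a bounded subset of $\cS$, the sections
$t^n(t\nabla)^jTf$ are uniformly bounded for each $j$. This property is
preserved by $g$, and it bounds the derivatives of $T^*gTf$ on the unit
ball. Taking for $f$ the columns of
$\partial_{Z'}^{\alpha'}\Pi^{[N]}(\cdot,Z')$, we get \eqref{ap1}. Each
derivative in $x_0$ costs at most a factor $p$, which gives \eqref{ap2}
with $A_0$ independent of $N$. So for $N$ large,
\[
\Big|p^{-n}B_p(x_0)-\sum_{g\in G}(T^*gT\Pi^{[N]})(0,0)\Big|_{\cC^l}
\le Cp^{-k-1}.
\]

The term $g=1$ equals $\sum_{r\le k}b_rp^{-r}+O(p^{-k-1})$. A term with
$g\ne1$ vanishes unless $d(x_0,g^{-1}x_0)<3\var$. There it has the form
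\[
e^{\sqrt{-1}p\vartheta(x_0)}H(x_0)\,\Pi^{[N]}(\sqrt p\,W,0),
\qquad W=\exp_{x_0}^{-1}(g^{-1}x_0).
\]
Here $H$ is a smooth matrix independent of $p$, and
$e^{\sqrt{-1}\vartheta}$ is parallel transport in $L$ from $x_0$ to
$g^{-1}x_0$ followed by $g$. As a section over $U\times U$, parallel
transport has zero covariant derivative on the diagonal, and $g$
preserves $\nabla^L$. Hence $d\vartheta=O(|W|)$, and the $\cC^l$-norm of
the term at $x_0$ is at most
\[
Cp^{l/2}(1+\sqrt p|W|)^Ae^{-\mu_0p|W|^2/4}.
\]
Finally $|W|\ge c'd(x_0,X')$ for some $c'>0$, because the fixed set of $g$
is a linear subspace that projects into $X'$.
\end{proof}

\end{document}
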